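\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\uS}{\underline{S}}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Gradient estimates for a parabolic segregation problem]{Universal gradient estimates for a fully nonlinear parabolic segregation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the two-phase parabolic segregation problem with fully nonlinear diffusion. Assuming only uniform ellipticity, we prove that every continuous viscosity solution is $C^{1,\alpha}$ in space and Lipschitz in time, with universal estimates across the whole free boundary. Previously, pointwise differentiability was known for Lipschitz solutions and homogeneous operators separated by the Laplacian. In the plane, under this separation, we obtain every exponent $\alpha<1$. For ordered operators we also prove uniqueness and $C^{1,\alpha}$ estimates up to the parabolic boundary, and we show that the singular set has zero surface measure for almost every vertical translation of the data. A self-similar example shows that even Lipschitz regularity fails if the operators of the two phases are exchanged.
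\end{abstract}

\maketitle

\section{Introduction}

Two populations that compete strongly end up living in disjoint regions. The difference of their densities then changes sign across a moving interface. For linear diffusion this difference solves the heat equation, and the interface has no effect on its regularity. For nonlinear diffusion the equation changes at the interface, and one would like to know how much regularity survives, especially at points where the interface is not smooth.

In this paper, we consider continuous viscosity solutions of
\begin{equation}\label{eq:FBP}
\begin{cases}
\partial_t u-F^-(D^2u)=0 & \text{in } \{u>0\},\\
\partial_t u-F^+(D^2u)=0 & \text{in } \{u<0\},\\
F^-(D^2u)\le \partial_t u\le F^+(D^2u) & \text{in } Q,
\end{cases}
\end{equation}
where $Q\subset\R^{n+1}$ is a parabolic cylinder. The \emph{free boundary} is $\Gamma:=\partial\{u>0\}\cap Q$. Our main result is an interior $C^{1,\alpha}$ estimate that requires no information about $\Gamma$.

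\subsection{History and motivation}
Segregation limits with linear diffusion are well understood; see, for instance, \cite{CTV05,CKL09}. Quitalo \cite{Q13} introduced the stationary model with Pucci diffusion. For two species, Caffarelli, Patrizi, Quitalo, and Torres \cite{CPQT19} constructed a Lipschitz solution of the elliptic version of \eqref{eq:FBP} and proved that the regular part of its free boundary is $C^{1,\alpha}$. Related free transmission problems are treated in \cite{PSw22,PS23}, where higher regularity is obtained under convexity or closeness assumptions on the operators. For fixed interfaces, see \cite{JSC26}.

The closest work is that of Casey, Mihaila, Soria-Carro, and Torres-Latorre \cite{CMST}, who introduced \eqref{eq:FBP}. They assume that $F^\pm$ are positively $1$-homogeneous and that $F^-\le\tr\le F^+$. They construct a solution that is Lipschitz in space and $1/2$-H\"older in time. They then prove that every such solution is differentiable in $x$ on $\Gamma$, with a $C^{1,\alpha}$ expansion at points of linear growth \cite[Theorem 1.5]{CMST}. Their proof classifies blow-ups through the Alt--Caffarelli--Friedman formula. It gives no rate at singular points, and the scale at which the expansion starts depends on the point. In particular, it leaves open whether $\nabla u$ is continuous.

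\subsection{Properties of $F^+$ and $F^-$}
Let $\M^\pm$ be the Pucci operators with constants $0<\lambda\le\Lambda$. We always assume \emph{uniform ellipticity}:
\begin{equation}\label{eq:E}
\M^-(M-N)\le F^\pm(M)-F^\pm(N)\le \M^+(M-N)
\end{equation}
for all symmetric matrices $M,N$. We never assume homogeneity, convexity, or concavity. Some results use the \emph{ordering} condition
\begin{equation}\label{eq:O}
F^-\le F^+,\qquad F^\pm(0)=0,
\end{equation}
and one uses the stronger \emph{trace} condition
\begin{equation}\label{eq:T}
F^-\le \tr\le F^+,\qquad F^\pm(0)=0.
\end{equation}
The operators in \cite{CMST} satisfy all three. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$.

\subsection{Main results and strategy}
H\"older spaces are understood in the parabolic sense.

\begin{thm}[Interior regularity]\label{thm:main}
Assume \eqref{eq:E}. There are universal $\alpha\in(0,1)$ and $C>0$ such that every bounded continuous viscosity solution of \eqref{eq:FBP} in $Q_1$ satisfies
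$$
\|u\|_{C^{1,\alpha}(\overline Q_{1/2})}+\|\partial_tu\|_{L^\infty(Q_{1/2})}
\le C\big(\|u\|_{L^\infty(Q_1)}+|F^+(0)|+|F^-(0)|\big).
$$
\end{thm}

\begin{rem}[Sharpness]
If $n\ge5$, then for every $\gamma\in(0,1)$ there is a uniformly elliptic equation with a nontrivial odd solution that is homogeneous of degree $1+\gamma$ \cite{NV13}. Taking $F^+=F^-$, we see that no exponent independent of the ellipticity constants is possible, even at points of $\Gamma$. Also, $u=(-t-\frac18)^+$ solves \eqref{eq:FBP} for $F^\pm=\tr\pm1$, so $\partial_tu$ need not be continuous in this generality.
\end{rem}

The proof uses only two properties of $u$. It belongs to the Pucci class, and the positive and negative parts of each increment $u(\cdot+Z)-u$ are Pucci subsolutions. A property of the second kind is familiar from the two-phase obstacle problem \cite{U01}. Here it gives the Lipschitz bound in space and time. It also gives a dichotomy modeled on that of Jin and Silvestre \cite{JS17} for the normalized $p$-Laplacian: either $\sup|\nabla u|$ drops in a smaller cylinder, or $u$ is flat. In the flat case we argue by compactness, following De Silva \cite{DS11} and \cite[Section 6]{CMST}. Near a steep plane, a small translation acts like the addition of a constant. This allows us to linearize without keeping track of the operators.

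In the plane, the trace condition gives the whole range of exponents.

\begin{thm}[Regularity in the plane]\label{thm:plane}
Let $n=2$, and assume \eqref{eq:E} and \eqref{eq:T}. Then the estimate of Theorem~\ref{thm:main} holds for every $\alpha\in(0,1)$, with $C$ depending also on $\alpha$.
\end{thm}

Solutions need not be $C^2$. For $F^\pm=\M^\pm$ and $\xi=x_n+t$, the function equal to $\lambda(e^{\xi/\lambda}-1)$ for $\xi\ge0$ and to $\Lambda(e^{\xi/\Lambda}-1)$ for $\xi\le0$ solves \eqref{eq:FBP}.

Next, let $\Omega$ be a smooth bounded domain and $\Omega_T:=\Omega\times(0,T]$. The following result adds uniqueness to \cite[Theorem 1.3]{CMST} and upgrades the Lipschitz estimate there.

\begin{thm}[Well-posedness and global regularity]\label{thm:global}
Assume \eqref{eq:E} and \eqref{eq:O}, and let $\varphi\in C(\overline{\Omega_T})$.
\begin{enumerate}[$(i)$]
\item There is exactly one solution $u\in C(\overline{\Omega_T})$ of \eqref{eq:FBP} in $\Omega_T$ with $u=\varphi$ on $\partial_p\Omega_T$.
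\item If $0<\beta\le\alpha$, with $\alpha$ as in Theorem~\ref{thm:main}, then
$$\|u\|_{C^{1,\beta}(\overline{\Omega_T})}\le C(n,\lambda,\Lambda,\beta,\Omega,T)\,\|\varphi\|_{C^{1,\beta}(\overline{\Omega_T})}.$$
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:main}, the zero set of $u$ splits into a relatively open and a relatively closed part,
$$
\mathcal R(u):=\{u=0,\ \nabla u\ne0\},\qquad \Sigma(u):=\{u=0,\ \nabla u=0\}.
$$
The regular and singular sets of \cite{CMST} are $\mathcal R(u)$ and $\Gamma\cap\Sigma(u)$. By \cite[Theorem 1.7]{CMST}, in their setting $\mathcal R(u)$ is locally a graph that is $\frac{1+\alpha}{2}$-H\"older in time, and \cite[Remark 1.8]{CMST} asks whether the singular set is lower dimensional. We show that $\mathcal R(u)$ moves with H\"older continuous velocity, and that $\Sigma(u)$ is negligible for generic data. Below, $\mathcal H_p^{n+1}$ is the Hausdorff measure for the parabolic distance. In this metric $\R^{n+1}$ has dimension $n+2$, and $\mathcal H_p^{n+1}$ is locally comparable to surface measure on $\mathcal R(u)$.

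\begin{thm}[Free boundary regularity]\label{thm:FB}
Assume \eqref{eq:E}.
\begin{enumerate}[$(i)$]
\item If $u$ solves \eqref{eq:FBP}, then $\partial_tu\in C^{0,\alpha'}$ near every point where $\nabla u\neq0$, with $\alpha'>0$ universal. After a rotation, $\mathcal R(u)$ is locally a graph $x_n=g(x',t)$ with $\nabla_{x'}g,\ \partial_tg\in C^{0,\alpha'}$.
\item Assume also \eqref{eq:O}. Let $\varphi\in C^{1,\beta}(\overline{\Omega_T})$ for some $\beta>0$, and let $u^\tau$ be the solution with data $\varphi+\tau$. Then, for almost every $\tau\in\R$,
$$
\mathcal H_p^{n+1}\big(\{u^\tau=0\}\cap\Omega_T\big)<\infty\qquad\text{and}\qquad \mathcal H_p^{n+1}\big(\Sigma(u^\tau)\big)=0 .
$$
\end{enumerate}
\end{thm}

Part $(ii)$ is not an instance of Sard's lemma, because $u^\tau-u^0$ is not constant in general. We show that the zero sets are the level sets of one Lipschitz function, whose gradient vanishes almost everywhere on the union of the singular sets. The use of a monotone family follows the approach to generic regularity in the obstacle problem \cite{FRS20}.

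Finally, one may ask whether the third line of \eqref{eq:FBP} can be weakened to membership in the Pucci class. The answer is no in every dimension $n\ge2$.

\begin{thm}[Exchanging the operators]\label{thm:example}
Let $n\ge2$, $\lambda=1$, and $0<\beta\le1$. There are $\Lambda>1$ and a continuous function $u$ on $\R^n\times(-\infty,0]$ such that $\M^-(D^2u)\le\partial_tu\le\M^+(D^2u)$ everywhere,
$$
\partial_tu=\M^+(D^2u)\ \text{ in }\{u>0\},\qquad \partial_tu=\M^-(D^2u)\ \text{ in }\{u<0\},
$$
and $u(x,0)=|x|^\beta$. If $\beta=1$, then $u$ is globally Lipschitz in the parabolic sense.
\end{thm}

\begin{rem}[Open problems]
We do not prove the endpoint $C^{1,1}$ in Theorem~\ref{thm:plane}, and we do not determine the best exponent for $F^\pm=\M^\pm$ when $n\ge3$. Theorem~\ref{thm:FB} says nothing about the singular set for the exceptional values of $\tau$.
\end{rem}

\subsection{Organization of the paper}
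Section~\ref{s:prelim} collects notation and tools. Section~\ref{s:lip} contains existence, uniqueness, and the Lipschitz estimate. Section~\ref{s:flat} treats flat solutions, and Section~\ref{s:reg} completes the proofs of Theorems~\ref{thm:main} and \ref{thm:global}. Theorems~\ref{thm:plane} and \ref{thm:FB} are proved in Sections~\ref{s:plane} and \ref{s:FB}, and Theorem~\ref{thm:example} in Appendix~\ref{a:example}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We write $X=(x,t)$, $Q_r(X)=B_r(x)\times(t-r^2,t]$, and $Q_r=Q_r(0)$. The parabolic boundary is $\partial_p$, and $d_p((x,t),(y,s))=(|x-y|^2+|t-s|)^{1/2}$. The gradient $\nabla$ is taken in $x$, and $u^\pm=\max\{\pm u,0\}$. The letter $\ell$ always denotes an affine function of $x$ alone. For $Z\in\R^{n+1}$ we set
$$
\delta_Zu(X):=u(X+Z)-u(X).
$$

\subsection{Parabolic spaces}
The space $C^{0,\alpha}$ is defined by means of $d_p$. The $C^{1,\alpha}$ norm is the sum of $\|u\|_{L^\infty}$, $\|\nabla u\|_{C^{0,\alpha}}$, and the $\frac{1+\alpha}2$-H\"older seminorm of $u$ in $t$. For $u$ defined in a smooth cylinder $Q$, let
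$$
\E(X,r):=\inf_\ell\|u-\ell\|_{L^\infty(Q_r(X)\cap Q)},\qquad \E(r):=\E(0,r).
$$
We use Campanato's characterization: if $0<\alpha<1$ and $\E(X,r)\le Ar^{1+\alpha}$ for all $X\in Q$ and $r\le1/4$, then $\|u\|_{C^{1,\alpha}(\overline Q)}\le C(\alpha,Q)(A+\|u\|_{L^\infty(Q)})$.

\subsection{Viscosity solutions and the Pucci class}
Equations and inequalities are understood in the viscosity sense. For a continuous $w$, we write $w\in\uS$ if $\partial_tw\le\M^+(D^2w)$, and $w\in S^*(K)$ if
$$
\M^-(D^2w)-K\le\partial_tw\le\M^+(D^2w)+K .
$$
We set $S:=S^*(0)$. These classes are closed under locally uniform limits, and the weak and strong maximum principles hold in $\uS$. We need four further known facts, in which $\alpha_0\in(0,1)$ is universal.

\begin{enumerate}
\item[(P1)] If $F$ is uniformly elliptic, $\partial_tu\le F(D^2u)$, and $\partial_tv\ge F(D^2v)$, then $u-v\in\uS$ \cite{CIL92,WII92}.
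\item[(P2)] If $w\in S^*(K)$ in $Q_1$, then $\|w\|_{C^{0,\alpha_0}(\overline Q_{1/2})}\le C(\|w\|_{L^\infty(Q_1)}+K)$. Nonnegative functions in $S$ satisfy the Harnack inequality \cite{WI92}.
\item[(P3)] For each $\mu\in(0,1)$ there is $\eta(\mu)\in(0,1)$, depending also on $n,\lambda,\Lambda$, with the following property. Let $w\in\uS$ and $w\le A$ in $Q_r(X)$, with $A>0$. If $w\le(1-\mu)A$ on a subset of measure at least $\mu|Q_r|$, then $w\le(1-\eta)A$ in $Q_{\eta r}(X)$. This follows from the weak Harnack inequality \cite{WI92}; see \cite[Proposition 2.3]{JS17}.
\item[(P4)] Let $0<\beta\le\alpha_0$, and let $U$ be a smooth domain with $0\in\partial U$ and unit normal $\nu$ at $0$. Let $w\in S$ and $|w|\le1$ in $Q_1\cap(U\times\R)$. Suppose that $w$ is continuous up to $Q_1\cap(\partial U\times\R)$ and that $|w(X)|\le d_p(X,0)^{1+\beta}$ there. Then $|w(X)-a\,x\cdot\nu|\le Cd_p(X,0)^{1+\beta}$ in $Q_1\cap(U\times\R)$ for some $|a|\le C$. The constant depends only on $n,\lambda,\Lambda,\beta$ and the $C^2$ character of $\partial U$. This is the boundary $C^{1,\alpha}$ theorem of \cite{LZ22}, which refines \cite[Theorem 2.1]{WII92}.
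\end{enumerate}

\subsection{Differences of solutions}

\begin{lem}\label{lem:diff}
If $u$ and $v$ solve \eqref{eq:FBP} in $Q$, then $(u-v)^+\in\uS$ in $Q$.
\end{lem}

\begin{proof}
We have $\{u>v\}\subset\{u>0\}\cup\{v<0\}$. In $\{u>0\}$, $u$ is a solution and $v$ is a supersolution for $F^-$. In $\{v<0\}$, $u$ is a subsolution and $v$ is a solution for $F^+$. By (P1), $u-v\in\uS$ in $\{u>v\}$. If $\psi$ touches $(u-v)^+$ from above at a point where $u\le v$, then $\psi$ has a minimum there, so $\partial_t\psi\le0\le\M^+(D^2\psi)$.
\end{proof}

\begin{defn}
We write $u\in\D(K)$ in $Q$ if $u\in S^*(K)$ in $Q$ and, for every $Z\in\R^{n+1}$, both $(\delta_Zu)^+$ and $(\delta_Zu)^-$ belong to $\uS$ in $Q\cap(Q-Z)$.
\end{defn}

By Lemma~\ref{lem:diff} and translation invariance, every solution of \eqref{eq:FBP} lies in $\D(K)$ with $K=|F^+(0)|+|F^-(0)|$. The class is invariant under translations, rotations in $x$, and addition of constants. If $u\in\D(K)$ and $c,r>0$, then $cu(rx,r^2t)\in\D(cr^2K)$.

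\begin{rem}\label{rem:G}
Let $G(M,s)$ be continuous, uniformly elliptic in $M$, and nonincreasing in $s$, with $|G(0,s)|\le K$. Then solutions of $\partial_tu=G(D^2u,u)$ also lie in $\D(K)$. Indeed, where two solutions satisfy $u>c>v$, we may apply (P1) to $G(\cdot,c)$. Our proof of Theorem~\ref{thm:main} therefore covers these equations, with constants independent of the modulus of continuity of $G$ in $s$.
\end{rem}

\section{Existence and Lipschitz regularity}\label{s:lip}

\begin{proof}[Proof of Theorem~\ref{thm:global}$(i)$]
By Lemma~\ref{lem:diff} and the maximum principle, two solutions satisfy
\begin{equation}\label{eq:comparison}
\sup_{\Omega_T}(u-v)^+\le\sup_{\partial_p\Omega_T}(u-v)^+ .
\end{equation}
This proves uniqueness.

For existence we use the regularization of \cite[Section 3]{CMST}. Let $h_\vep$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-\vep]$ and to $1$ on $[\vep,\infty)$, and set
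\begin{equation}\label{eq:G}
G_\vep(M,s):=h_\vep(s)F^-(M)+(1-h_\vep(s))F^+(M).
\end{equation}
By \eqref{eq:O}, $G_\vep$ is nonincreasing in $s$, so the equation $\partial_tu^\vep=G_\vep(D^2u^\vep,u^\vep)$ has a comparison principle \cite[Theorem 8.2]{CIL92}. Let $\underline u$ and $\bar u$ solve the parabolic equations for $\M^-$ and $\M^+$ with data $\varphi$. They are a subsolution and a supersolution, and Perron's method gives a solution with $\underline u\le u^\vep\le\bar u$. Since $u^\vep\in S$, (P2) and these barriers give a uniformly convergent subsequence. The limit $u$ inherits the third line of \eqref{eq:FBP}. On compact subsets of $\{\pm u>0\}$ we eventually have $\pm u^\vep>\vep$, which gives the first two lines.
\end{proof}

The Lipschitz estimate can be proved for one increment at a time.

\begin{lem}\label{lem:lip}
Let $u$ be bounded and continuous in $Q_1$, and let $Z=(h,s)$ with $s\le0$ and $|Z|\le1/8$. If $(\delta_Zu)^\pm\in\uS$ in $Q_{3/4}$, then
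$$
\sup_{Q_{1/2}}|\delta_Zu|\le C|Z|\osc_{Q_1}u,
$$
with $C$ universal. In particular, if $u\in\D(K)$ in $Q_1$, then $|\nabla u|+|\partial_tu|\le C\osc_{Q_1}u$ a.e.\ in $Q_{1/2}$.
\end{lem}

\begin{proof}
We may assume $\osc_{Q_1}u=1$ and $|u|\le1$. Let $w=\delta_Zu$ and $\eta=\eta(1/4)$. We claim that
\begin{equation}\label{eq:lipstep}
|w(X)|\le\max\Big\{(1-\eta)\sup_{Q_r(X)}|w|,\ \frac{C|Z|}{r^2}\Big\}\qquad\text{whenever }Q_r(X)\subset Q_{3/4}.
\end{equation}
Write $Q'=Q_r(X)$ and $A=\sup_{Q'}|w|$, and suppose that $w(X)>(1-\eta)A$. By (P3) applied to $w^+$, we have $w>3A/4$ on at least three quarters of $Q'$. Since $w\ge-A$ on the rest,
$$
\frac{5A}{16}\,|Q'|\le\int_{Q'}w=\int_{Q'+Z}u-\int_{Q'}u\le|Q'\triangle(Q'+Z)|\le\frac{C|Z|}{r^2}|Q'| .
$$
The case $w(X)<-(1-\eta)A$ is symmetric, and \eqref{eq:lipstep} follows.

Let $q=\sqrt{1-\eta}$, $r_j=(1-q)q^j/4$, $R_0=1/2$, and $R_{j+1}=R_j+r_j<3/4$. If $X\in Q_{R_j}$, then $Q_{r_j}(X)\subset Q_{R_{j+1}}$. By \eqref{eq:lipstep}, the numbers $a_j=q^{2j}\sup_{Q_{R_j}}|w|$ satisfy $a_j\le\max\{a_{j+1},C|Z|\}$. As $w$ is bounded, $a_j\to0$. Hence $a_0\le C|Z|$.
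\end{proof}

\section{Improvement of flatness}\label{s:flat}

We call $Z=(h,s)$ \emph{tangential} if $h_n=0$.

\begin{lem}[Limiting problem]\label{lem:limit}
Let $u_k\in\D(K_k)$ in $Q_R$, with $K_k\to0$, and let $\nabla\ell_k=p_ke_n$, with $p_k\to\infty$. Suppose that $w_k:=u_k-\ell_k$ satisfies $|w_k|\le N$ and converges locally uniformly to $w$. Then $w\in S$, and $\delta_Zw\in S$ for every tangential $Z$.
\end{lem}

\begin{proof}
Since $w_k\in S^*(K_k)$, we have $w\in S$. Let $Z_k^\pm=Z\pm(2Ne_n/p_k,0)$. Then
$$
\pm\delta_{Z_k^\pm}u_k=\pm\delta_{Z_k^\pm}w_k+2N\ge0 .
$$
This function equals $(\delta_{Z_k^\pm}u_k)^\pm$, so it belongs to $\uS$. Subtracting $2N$ and letting $k\to\infty$, we get $\pm\delta_Zw\in\uS$.
\end{proof}

\begin{lem}\label{lem:flatlimit}
Let $w\in S$ and $|w|\le1$ in $Q_1$, and suppose that $\delta_Zw\in S$ for every tangential $Z$. Then there is $\ell_*$ with $|\nabla\ell_*|\le C_0$ and
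$$
\sup_{Q_r}|w-\ell_*|\le C_0r^{1+\alpha_0}\qquad\text{for }r\le1/4,
$$
where $C_0\ge1$ is universal.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:lip} and (P2), $\|\delta_Zw\|_{C^{0,\alpha_0}(\overline Q_{1/4})}\le C|Z|$ for small tangential $Z=(h,s)$ with $s\le0$. Hence $w$ is Lipschitz in $t$ and $\nabla_{x'}w\in C^{0,\alpha_0}$ in $Q_{1/4}$, with universal bounds. Setting $\ell'(x)=w(0)+\nabla_{x'}w(0)\cdot x'$, we obtain $|w-\ell'|\le Cd_p(X,0)^{1+\alpha_0}$ on $Q_{1/4}\cap\{x_n=0\}$. By (P4), there are $|a_\pm|\le C$ such that
$$
|w-\ell'-a_\pm x_n|\le Cd_p(X,0)^{1+\alpha_0}\qquad\text{in }Q_{1/4}\cap\{\pm x_n\ge0\}.
$$
As $r\to0$, the functions $r^{-1}(w-\ell')(rx,r^2t)$ converge to $v=a_+x_n^+-a_-x_n^-$, so $v\in S$. If $a_+>a_-$, then $\frac12(a_++a_-)x_n+x_n^2$ touches $v$ from below at the origin, which contradicts $\partial_tv\ge\M^-(D^2v)$. The case $a_+<a_-$ is symmetric. Thus $a_+=a_-$, and we take $\ell_*=\ell'+a_+x_n$.
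\end{proof}

\begin{thm}[Improvement of flatness]\label{thm:IF}
There are universal $\rho,\delta_0\in(0,1/4)$ with the following property. Let $u\in\D(K)$ in $Q_1$, let $\vep>0$, and suppose that
$$
\sup_{Q_1}|u-\ell|\le\vep\le\delta_0|\nabla\ell|,\qquad K\le\delta_0\vep .
$$
Then there is $\tilde\ell$ with $|\nabla\tilde\ell-\nabla\ell|\le C_0\vep$ and $\sup_{Q_\rho}|u-\tilde\ell|\le\vep\rho/2$.
\end{thm}

\begin{proof}
Fix $\rho<1/4$ with $C_0\rho^{\alpha_0}\le1/4$. Suppose that for each large $k$ there is a counterexample $u_k,\ell_k$ with $\delta_0=1/k$. After dividing by $\vep$ and rotating, we may assume that $\vep=1$, $K_k\le1/k$, and $\nabla\ell_k=p_ke_n$ with $p_k\ge k$. By (P2), a subsequence of $u_k-\ell_k$ converges locally uniformly in $Q_1$. Lemmas~\ref{lem:limit} and \ref{lem:flatlimit} apply to the limit and give
$$
\limsup_{k\to\infty}\,\sup_{Q_\rho}|u_k-\ell_k-\ell_*|\le\rho/4 .
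$$
Thus $\tilde\ell=\ell_k+\ell_*$ satisfies the conclusion for large $k$, a contradiction.
\end{proof}

Let $\delta_1:=\min\{\delta_0/2,\,1/(4C_0)\}$, and define $\alpha_1$ by $\rho^{\alpha_1}=1/2$.

\begin{cor}\label{cor:flat}
Let $u\in\D(K)$ in $Q_R$, let $\vep>0$, and suppose that
$$
\sup_{Q_R}|u-\ell|\le\vep R,\qquad\vep\le\delta_1|\nabla\ell|,\qquad KR\le\delta_0\vep .
$$
Then $\E(r)\le C\vep\,r\,(r/R)^{\alpha_1}$ for $0<r\le R$, with $C$ universal.
\end{cor}

\begin{proof}
Let $R_j=\rho^jR$, $\vep_j=2^{-j}\vep$, and $\ell_0=\ell$. It is enough to construct $\ell_j$ with
$$
\sup_{Q_{R_j}}|u-\ell_j|\le\vep_jR_j,\qquad|\nabla\ell_j-\nabla\ell_{j-1}|\le C_0\vep_{j-1}\qquad(j\ge1).
$$
Given $\ell_0,\dots,\ell_j$, we have $|\nabla\ell_j|\ge|\nabla\ell|-2C_0\vep\ge|\nabla\ell|/2$, so $\vep_j\le\delta_0|\nabla\ell_j|$. The function $R_j^{-1}u(R_jx,R_j^2t)$ lies in $\D(KR_j)$, and $KR_j\le\delta_0\vep_j$. Theorem~\ref{thm:IF} gives $\ell_{j+1}$.
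\end{proof}

\section{$C^{1,\alpha}$ regularity}\label{s:reg}

\subsection{Interior estimate}
The next lemma takes the place of the classification of blow-ups. It applies at every point and every scale.

\begin{lem}[Dichotomy]\label{lem:dichotomy}
There is a universal $\sigma\in(0,\delta_0\delta_1)$ with the following property. Let $u\in\D(\sigma)$ and $|\nabla u|\le1$ a.e.\ in $Q_1$. Then $\osc_{Q_1}u\le C$, with $C$ universal, and at least one of the following holds:
\begin{enumerate}[$(i)$]
\item $|\nabla u|\le1-\sigma$ a.e.\ in $Q_\sigma$;
\item $\sup_{Q_{1/2}}|u-\ell|\le\delta_1/2$ for some $\ell$ with $|\nabla\ell|=1$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Step 1:} \textit{Oscillation in time.} Fix $s\in(-1,0)$ and let
$$
\psi(x,t)=u(0,s)+\tfrac14+4|x|^2+(8n\Lambda+2)(t-s).
$$
Then $u<\psi$ at time $s$. At a first contact point $(y,t)\in\overline B_{1/2}\times(s,0]$ we would have $4|y|^2\le u(y,t)-u(0,t)\le|y|$, so $|y|\le1/4$. Such an interior contact contradicts $u\in S^*(1)$. Hence $u(0,0)\le u(0,s)+C$. The same holds for $-u$, so $\osc_{Q_1}u\le C$.

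\medskip
\textbf{Step 2:} \textit{Compactness.} Suppose that both alternatives fail for functions $u_k$ and numbers $\sigma_k\to0$. We may assume $u_k(0)=0$. By Step 1 and (P2), a subsequence converges locally uniformly to some $u\in S$ with $|\nabla u|\le1$.

By Lemma~\ref{lem:lip}, $u_k$ is differentiable almost everywhere. Since $(i)$ fails, there are $X_k\in Q_{\sigma_k}$ and nonzero $h_k\to0$ such that
$$
w_k(x,t):=\frac{u_k(x+h_k,t)-u_k(x,t)}{|h_k|}\qquad\text{satisfies}\qquad w_k(X_k)>1-\sigma_k .
$$
Moreover, $|w_k|\le1$ and $w_k^+\in\uS$ in $Q_{3/4}$. For each fixed $\mu$, (P3) shows that $\{w_k\le1-\mu\}$ occupies less than a fraction $\mu$ of $Q_{3/4}$ once $k$ is large. Therefore $w_k\to1$ in $L^1(Q_{3/4})$.

We may assume that $h_k/|h_k|\to e$. Then $w_k\to\partial_eu$ in the sense of distributions, so $\partial_eu=1$ in $Q_{3/4}$. As $|\nabla u|\le1$, it follows that $u=x\cdot e+a(t)$ there. Since $u\in S$, the function $a$ is constant. Hence $(ii)$ holds for large $k$, a contradiction.
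\end{proof}

Define $\alpha_2$ by $\sigma^{\alpha_2}=1-\sigma$, and set $\alpha:=\min\{\alpha_0,\alpha_1,\alpha_2\}$.

\begin{thm}\label{thm:decay}
If $u\in\D(K)$ is bounded in $Q_1$, then, with $C$ universal,
$$
\E(r)\le C\big(\E(1)+K\big)\,r^{1+\alpha}\qquad\text{for }0<r\le1 .
$$
\end{thm}

\begin{proof}
Let $A=\E(1)+K/\delta_0$, which we may assume positive, and let $\ell$ attain $\E(1)$. If $A\le\delta_1|\nabla\ell|$, we apply Corollary~\ref{cor:flat} with $R=1$ and $\vep=A$.

Otherwise $\osc_{Q_1}u\le CA$. By Lemma~\ref{lem:lip}, $|\nabla u|\le L$ a.e.\ in $Q_{1/2}$, where $L=C_1A$ and $C_1\ge1/\sigma$ is universal. Set
$$
r_j=\tfrac12\sigma^j,\qquad L_j=(1-\sigma)^jL,\qquad u_j(x,t)=\frac{u(r_jx,r_j^2t)}{r_jL_j}.
$$
Then $L_j\le CAr_j^{\alpha}$. Also $u_j\in\D(\sigma)$, because $Kr_j/L_j\le K/L\le\sigma$. Let $J\le\infty$ be the first index for which $u_j$ does not satisfy alternative $(i)$ of Lemma~\ref{lem:dichotomy}. By induction, $|\nabla u_j|\le1$ a.e.\ in $Q_1$ for every finite $j\le J$. For these $j$, the oscillation bound in the lemma gives
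$$
\E(r_j)\le CL_jr_j\le CAr_j^{1+\alpha}.
$$
As $\E$ is nondecreasing, this proves the estimate for all $r$ if $J=\infty$, and for $r\ge r_J/2$ if $J<\infty$.

In the latter case $u_J$ satisfies alternative $(ii)$. Thus Corollary~\ref{cor:flat} applies with $R=r_J/2$ and $\vep=\delta_1L_J$; note that $KR\le\sigma L_J\le\delta_0\vep$. For $r\le R$ it gives $\E(r)\le CL_J\,r\,(r/R)^{\alpha}\le CAr^{1+\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:decay}, rescaled, in $Q_{1/4}(X)$ for each $X\in Q_{1/2}$, and use Campanato's characterization. The bound on $\partial_tu$ is Lemma~\ref{lem:lip}.
\end{proof}

For problem \eqref{eq:FBP}, this also classifies global solutions without the trace condition; compare \cite[Remark 5.3]{CMST}.

\begin{cor}
Assume \eqref{eq:E} and $F^\pm(0)=0$. If $u$ solves \eqref{eq:FBP} in $\R^n\times(-\infty,0]$ and $\sup_{Q_R}|u|=o(R^{1+\alpha})$ as $R\to\infty$, then $u$ is an affine function of $x$ alone.
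\end{cor}

\begin{proof}
By scaling, $\E(r)\le C(r/R)^{1+\alpha}\E(R)$. Let $R\to\infty$.
\end{proof}

\subsection{Global estimate}
Theorem~\ref{thm:global}$(ii)$ is a case of the next result.

\begin{prop}\label{prop:global}
Let $0<\beta\le\alpha$. If $u\in C(\overline{\Omega_T})$ lies in $\D(0)$ in $\Omega_T$ and $u=\varphi$ on $\partial_p\Omega_T$, then $\|u\|_{C^{1,\beta}(\overline{\Omega_T})}\le C\|\varphi\|_{C^{1,\beta}(\overline{\Omega_T})}$, where $C=C(n,\lambda,\Lambda,\beta,\Omega,T)$.
\end{prop}

\begin{proof}
Let $\|\varphi\|_{C^{1,\beta}}=1$, so that $|u|\le1$. It is enough to show that $\E(X_0,r)\le Cr^{1+\beta}$ for all $X_0=(x_0,t_0)\in\overline\Omega\times(0,T]$ and $r>0$.

\medskip
\underline{Case 1:} $r\ge\sqrt{t_0}$. Let $\ell_0$ be the first-order Taylor polynomial of $\varphi(\cdot,0)$ at $x_0$. Then
$$
|\varphi-\ell_0|\le C(|x-x_0|^2+t)^{\frac{1+\beta}2}\le C\Big(r^{1+\beta}+r^{\beta-1}\big(|x-x_0|^2+(1+2n\Lambda)t\big)\Big).
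$$
The right-hand side is a supersolution for $\M^+$, so it bounds $|u-\ell_0|$ in $\Omega_T$. Hence $|u-\ell_0|\le Cr^{1+\beta}$ in $Q_r(X_0)\cap\Omega_T$.

\medskip
\underline{Case 2:} $x_0\in\partial\Omega$ and $r<R:=\sqrt{t_0}$. Let $\ell_1$ be the first-order Taylor polynomial of $\varphi(\cdot,t_0)$ at $x_0$. Since $|\ell_1-\ell_0|\le CR^{1+\beta}$ in $B_R(x_0)$, Case 1 gives $|u-\ell_1|\le CR^{1+\beta}$ in $Q_R(X_0)\cap\Omega_T$. On the lateral boundary, $|u-\ell_1|\le Cd_p(X,X_0)^{1+\beta}$. Now apply (P4) to $(u-\ell_1)(x_0+Rx,t_0+R^2t)/(CR^{1+\beta})$.

\medskip
\underline{Case 3:} $x_0\in\Omega$. Let $R=\min\{\operatorname{dist}(x_0,\partial\Omega),\sqrt{t_0}\}$. If $r\ge R$, then either $r\ge\sqrt{t_0}$, or $Q_r(X_0)\subset Q_{2r}(y,t_0)$ for some $y\in\partial\Omega$. The previous cases then apply. If $r<R$, Theorem~\ref{thm:decay} gives $\E(X_0,r)\le C(r/R)^{1+\alpha}\E(X_0,R)\le Cr^{1+\beta}$.
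\end{proof}

\section{Blow-up analysis in the plane}\label{s:plane}

In this section $n=2$. Since $\partial_tu$ is bounded, blow-up limits with subquadratic growth will be independent of time. We classify them with two classical tools.

The first is the theory of planar quasiregular maps \cite{AIM09}. Such maps are closed under locally uniform limits when the distortion is bounded. A nonconstant one is open, and is differentiable with positive Jacobian almost everywhere. An entire one has the form $P\circ\chi$, where $P$ is holomorphic and $\chi$ is a quasiconformal homeomorphism of $\mathbb C$. The inverse of $\chi$ has polynomial growth.

The second is the Denjoy--Carleman--Ahlfors theorem in subharmonic form \cite[Chapter 8]{H89}. If $v_1,\dots,v_N$, with $N\ge2$, are nonnegative, nonzero subharmonic functions in $\R^2$ with disjoint positivity sets, then
\begin{equation}\label{eq:DCA}
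\liminf_{R\to\infty}R^{-N/2}\max_j\sup_{B_R}v_j>0 .
\end{equation}

\begin{lem}\label{lem:qr}
Let $w=w(x)\in S$ in $\R^2$. Then $w\in C^1$, the map $\Phi=\partial_1w-i\partial_2w$ is quasiregular, and $\sup_{B_R}|\nabla w|\le CR^{-1}\sup_{B_{2R}}|w|$.
\end{lem}

\begin{proof}
A $C^2$ function in $S$ solves a linear uniformly elliptic equation with measurable coefficients. For such functions the claims are classical, with universal distortion and a universal interior H\"older estimate for the gradient \cite[Section 12.2]{GT}. It is therefore enough to approximate $w$ uniformly in a given ball $B$ by $C^2$ functions in $S$.

Choose a smooth $\tilde w$ with $|\tilde w-w|<\vep$ in $\overline B$, and let $G_\vep$ be given by \eqref{eq:G} with $F^\pm=\M^\pm$. Solve
$$
G_\vep(D^2v,v-\tilde w)=0\ \text{ in }B,\qquad v=w\ \text{ on }\partial B .
$$
As an equation for $v-\tilde w$, this is proper, uniformly elliptic, and uniformly Lipschitz in $x$. Hence comparison holds \cite{IL90}, and Perron's method applies with the Pucci solutions as barriers. In $\{v>w+2\vep\}$ we have $\M^-(D^2v)=0\ge\M^-(D^2w)$, so this set is empty. Similarly, $v\ge w-2\vep$.

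Finally, $v\in S$, so $a(x)=h_\vep(v-\tilde w)$ is locally H\"older continuous. For each $x$, the operator $a(x)\M^-+(1-a(x))\M^+$ is concave or convex, because $\M^-+\M^+$ is linear. By \cite[Theorems 6.6 and 8.1]{CC95}, $v\in C^2(B)$.
\end{proof}

\begin{lem}[Classification]\label{lem:liouville}
Let $w=w(x)\in S$ in $\R^2$, with $|w|\le C(1+|x|)^{1+\gamma}$ for some $\gamma\in(0,1)$. Then $w$ is affine in each of the following cases:
\begin{enumerate}[$(i)$]
\item $w(\cdot+se_1)-w\in S$ for all $s\in\R$;
\item $w^+$ and $w^-$ are subharmonic.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:qr}, $|\nabla w|\le C(1+|x|)^\gamma$. In case $(i)$, the function $w(\cdot+se_1)-w$ thus grows sublinearly, and the same lemma shows that it is constant. Hence $\partial_1w$ is constant. So $\Phi$ is not open, and must be constant.

In case $(ii)$, suppose that $\Phi=P\circ\chi$ is not constant. Then $P$ is a nonconstant polynomial. Hence $|\nabla w|\to\infty$ at infinity, and $\nabla w(x_0)=0$ for some $x_0$. Set $c=w(x_0)$ and $A=|c|+1$. Choose points $x_k\to x_0$ at which $\nabla w$ is differentiable and $\det D^2w<0$. Then
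$$
w_k(x):=w(x)-w(x_k)-\nabla w(x_k)\cdot(x-x_k)\longrightarrow w(x)-c\qquad\text{locally uniformly}.
$$

The function $w_k\in S$ has alternating signs on four short segments leaving $x_k$ in the directions of the eigenvectors of $D^2w(x_k)$. These segments lie in four distinct components of $\{w_k\ne0\}$. Indeed, a path joining the two positive segments in $\{w_k>0\}$ would give a Jordan curve on which $w_k\ge0$ and which encloses a point where $w_k<0$. This contradicts the minimum principle. The negative segments are treated in the same way. By the maximum and minimum principles, all four components are unbounded.

Fix $R$ such that $|x_k|<R$ and $|\nabla w_k|>2A$ outside $B_{R-1}$, for all large $k$. Each of the four components $U$ contains a point $y\in\partial B_R$. The function $|w_k(x)|-A|x-y|^2$ has a positive maximum on $\overline U\cap\overline{B_1(y)}$. It has no critical point in $U\cap B_1(y)$, so the maximum is attained in $U\cap\partial B_1(y)$. Thus $U$ contains a point of $\overline B_{R+1}$ where $|w_k|>A$.

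Let $k\to\infty$ along a subsequence. We obtain two points where $w\ge c+A>c^+$. They lie in different components of $\{w>c\}$, since a neighborhood of a path joining them would lie in $\{w_k>0\}$ for large $k$. Likewise, there are two points where $w\le c-A<-c^-$, in different components of $\{w<c\}$. Hence each of the subharmonic functions $(w^+-c^+)^+$ and $(w^--c^-)^+$ has a positivity set with at least two components. Restrict them to these components and extend by zero. This gives four functions that contradict \eqref{eq:DCA}, because $1+\gamma<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Fix $\gamma\in(0,1)$, and set $e(r)=r^{-1-\gamma}\E(r)$. We claim that there is $k=k(\gamma,\lambda,\Lambda)$ such that
\begin{equation}\label{eq:dyadic}
e(1)\le\max_{1\le j\le k}e(2^j)
\end{equation}
for every bounded solution in $Q_{2^k}$ and all operators satisfying \eqref{eq:E} and \eqref{eq:T}. This family of solutions is invariant under parabolic scaling, rotations, and multiplication by positive constants. So, for a solution in $Q_1$, \eqref{eq:dyadic} and induction give
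$$\sup_{m\ge0}e(2^{-m})\le\max_{0\le m<k}e(2^{-m})\le C\|u\|_{L^\infty(Q_1)}.$$
The $C^{1,\gamma}$ estimate then follows as in the proof of Theorem~\ref{thm:main}.

Suppose that \eqref{eq:dyadic} fails for each $k$ and some solution $u_k$, normalized by $e(1)=1$. Let $\ell_k$ attain $\E(1)$, and let $w_k=u_k-\ell_k$. Comparing best affine approximations on consecutive dyadic cylinders, we get $|w_k|\le CR^{1+\gamma}$ in $Q_R$ for $1\le R\le2^k$. By (P2), a subsequence converges locally uniformly in $\R^2\times(-\infty,0]$ to some $w\in S$. This limit has the same growth, and $\inf_\ell\|w-\ell\|_{L^\infty(Q_1)}=1$.

For $Z=(0,s)$ we have $\delta_Zw_k=\delta_Zu_k$, so $(\delta_Zw)^\pm\in\uS$. Lemma~\ref{lem:lip}, rescaled, gives $|\partial_tw|\le CR^{\gamma-1}$ in $Q_{R/2}$. Hence $w$ is independent of $t$. Up to a subsequence, there are three cases.

\medskip
\underline{Case 1:} $|\nabla\ell_k|\to\infty$. Rotating the $u_k$ from the start, we may assume that $\nabla\ell_k$ is a positive multiple of $e_2$. By Lemma~\ref{lem:limit}, $w$ satisfies Lemma~\ref{lem:liouville}$(i)$.

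\underline{Case 2:} $\nabla\ell_k$ is bounded and $|\ell_k(0)|\to\infty$. On each compact set, $u_k$ eventually has a fixed sign and solves a single equation. By (P1), all increments of $w$ lie in $S$, so Lemma~\ref{lem:liouville}$(i)$ applies again.

\underline{Case 3:} $\ell_k\to\ell$. By \eqref{eq:T}, the functions $u_k^\pm$ are subcaloric where they are positive, and hence everywhere. Thus $w+\ell$ satisfies Lemma~\ref{lem:liouville}$(ii)$.

\medskip
In each case $w$ is affine, a contradiction.
\end{proof}

\section{Free boundary regularity}\label{s:FB}

\begin{proof}[Proof of Theorem~\ref{thm:FB}$(i)$]
Let $\eta=\eta(1/4)$. We only use that $u\in\D(K)$, so we may rotate and multiply by a positive constant. By continuity of $\nabla u$, we may thus assume that $|\partial_nu-1|\le\eta/8$ in a relative neighborhood $V$ of the given point. By Lemma~\ref{lem:lip}, we may also assume that $q:=\partial_tu/\partial_nu$ is bounded in $V$.

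Let $Q_r(X)\subset V$, and let $k-m$ and $k+m$ be the essential infimum and supremum of $q$ there. Assume $m>0$. For one choice of sign, $\pm(q-k)\le0$ on at least half of $Q_{r/2}(X)$. With this sign, set $Z=\pm(-ke_n,1)$. Then
$$
\partial_Zu=\pm(q-k)\,\partial_nu\le A:=(1+\eta/8)\,m\qquad\text{a.e.\ in }Q_r(X).
$$
Let $w_s=s^{-1}\delta_{sZ}u$, where $s$ is small and its sign is chosen so that $sZ$ points backward in time. In $Q_{r/2}(X)$ we have $w_s^+\in\uS$, $w_s\le A$, and $w_s\to\partial_Zu$ a.e. For small $|s|$ it follows that $w_s^+\le3A/4$ on a quarter of this cylinder. By (P3), and letting $s\to0$,
$$
\pm(q-k)\le\frac{(1-\eta)(1+\eta/8)}{1-\eta/8}\,m\le\Big(1-\frac\eta2\Big)m\qquad\text{a.e.\ in }Q_{\eta r/2}(X).
$$
Thus the essential oscillation of $q$ drops by the factor $1-\eta/4$ from $Q_r(X)$ to $Q_{\eta r/2}(X)$. Iterating, we see that $q$ and $\partial_tu=q\,\partial_nu$ are locally $C^{0,\alpha'}$ for a universal $\alpha'\le\alpha$. In particular, $u$ is continuously differentiable in $(x,t)$. The implicit function theorem gives the graph, with $\nabla_{x'}g=-\nabla_{x'}u/\partial_nu$ and $\partial_tg=-q$.
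\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FB}$(ii)$]
We may assume $\beta\le\alpha$. Set $\omega(h,s)=|h|+|s|^{(1+\beta)/2}$. By Proposition~\ref{prop:global}, applied to $u^\tau-\tau\in\D(0)$, there is $L$ independent of $\tau$ with $|\delta_Zu^\tau|\le L\omega(Z)$. By \eqref{eq:comparison}, $u^\tau(X)$ is nondecreasing and $1$-Lipschitz in $\tau$. Together with the uniform $C^{1,\beta}$ bound, this shows that $\nabla u^\tau(X)$ is continuous in $(X,\tau)$.

\medskip
\textbf{Step 1:} \textit{The zero sets foliate $\Omega_T$.} We claim that
\begin{equation}\label{eq:shift}
u^\tau(X+Z)\le u^{\tau'}(X)\qquad\text{if }X,\,X+Z\in\Omega_T\ \text{ and }\ \tau'-\tau\ge L\omega(Z).
\end{equation}
By Lemma~\ref{lem:diff}, it is enough to check this on the parabolic boundary of $\Omega_T\cap(\Omega_T-Z)$. There, $X$ or $X+Z$ lies on $\partial_p\Omega_T$. In the first case, $u^\tau(X+Z)\le u^\tau(X)+L\omega(Z)\le u^{\tau'}(X)$. In the second, $u^\tau(X+Z)\le u^{\tau'}(X+Z)-L\omega(Z)\le u^{\tau'}(X)$.

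Next we show that $u^\tau$ and $u^{\tau'}$ have no common zero if $\tau<\tau'$. The common zeros form a compact set that avoids $\partial_p\Omega_T$. If it is not empty, let $X_0$ be a point of it with the smallest time coordinate. By \eqref{eq:shift}, $u^\tau\le0\le u^{\tau'}$ near $X_0$. By the strong maximum principle, both functions vanish in some $Q_r(X_0)$. This contradicts the choice of $X_0$.

Since $|u^\tau-\tau|\le\|\varphi\|_{L^\infty}$, for each $X\in\Omega_T$ there is therefore exactly one $\theta(X)$ with $u^{\theta(X)}(X)=0$. The sign of $u^\tau(X)$ is that of $\tau-\theta(X)$. By \eqref{eq:shift},
\begin{equation}\label{eq:theta}
|\theta(X)-\theta(Y)|\le L\omega(X-Y).
\end{equation}
The set $\Sigma_*:=\bigcup_\tau\Sigma(u^\tau)=\{X:\nabla u^{\theta(X)}(X)=0\}$ is relatively closed in $\Omega_T$.

\medskip
\textbf{Step 2:} \textit{A Hopf-type bound.} Let $0<\kappa\le1/2$, and let $w\in S$ be positive in $Q_2\cap\{x_n>\kappa/2\}$. We claim that
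\begin{equation}\label{eq:hopf}
w(\kappa e_n,-\kappa^2)\ge c_0\,\kappa\,w(e_n,-1),
\end{equation}
with $c_0>0$ universal. Let $y=(\frac\kappa2+\frac34)e_n$. By the Harnack inequality, $w\ge c\,w(e_n,-1)$ on $\overline{B_{1/4}(y)}\times[-\frac34,0]$. Set
$$
\varrho=|x-y|^2-2(t+\kappa^2),\qquad\psi=e^{-A\varrho}-e^{-9A/16}.
$$
For a large universal $A$, we have $\partial_t\psi\le\M^-(D^2\psi)$ in $\{\varrho<\frac9{16},\ |x-y|>\frac14,\ t\le-\kappa^2\}$. By comparison, $w\ge c\,w(e_n,-1)\,\psi$ there. At $(\kappa e_n,-\kappa^2)$ we have $\varrho\le\frac9{16}-\frac\kappa2$, and \eqref{eq:hopf} follows.

\medskip
\textbf{Step 3:} \textit{$\nabla\theta=0$ almost everywhere on $\Sigma_*$.} By \eqref{eq:theta} and Rademacher's theorem, $\theta$ is differentiable in $x$ at almost every point. Consider such a point of $\Sigma_*$, translated to the origin, and let $u=u^{\theta(0)}$. Suppose that $\nabla\theta(0)\ne0$; after a rotation, $\nabla\theta(0)=-pe_n$ with $p>0$. By \eqref{eq:theta},
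$$
\theta(X)=\theta(0)-px_n+o(d_p(X,0)).
$$
Fix $\kappa\le1/2$ with $\kappa^{\alpha/2}\le c_0$. For all small $r$, we have $u>0$ in $Q_{2r}\cap\{x_n>\kappa r/2\}$. By \eqref{eq:hopf}, $m(r):=u(re_n,-r^2)$ satisfies $m(\kappa r)\ge\kappa^{1+\alpha/2}m(r)>0$. On the other hand, $u(0)=0$ and $\nabla u(0)=0$, so Theorem~\ref{thm:main} gives $m(r)\le Cr^{1+\alpha}$. Iterating the first bound contradicts the second.

\medskip
\textbf{Step 4:} \textit{Covering.} Divide $\R^{n+1}$ into a grid of boxes $B$ with sides $r,\dots,r,r^2$. Let $E$ be $\Omega_T$ or $\Sigma_*$. Let $N_r(\tau)$ count the boxes that meet $E$ and satisfy $\inf_{B\cap\Omega_T}\theta\le\tau\le\sup_{B\cap\Omega_T}\theta$. These boxes cover $E\cap\{\theta=\tau\}$, so
$$
\mathcal H_p^{n+1}(E\cap\{\theta=\tau\})\le C\liminf_{j\to\infty}r_j^{n+1}N_{r_j}(\tau),\qquad r_j=2^{-j}.
$$
Let $\phi_r=r^{-1}\osc_{B\cap\Omega_T}\theta$ on each box $B$ that meets $E$, and $\phi_r=0$ elsewhere. Then
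$$
\int_\R r^{n+1}N_r(\tau)\,d\tau=\int_{\R^{n+1}}\phi_r .
$$
For $r\le1$, the functions $\phi_r$ are supported in a fixed bounded set, and $\phi_r\le CL$ by \eqref{eq:theta}. For $E=\Omega_T$, Fatou's lemma gives the first assertion.

For $E=\Sigma_*$, we have $\phi_r\to0$ outside $\overline{\Sigma_*}\subset\Sigma_*\cup\partial_p\Omega_T$. By Step 3 and \eqref{eq:theta}, also $\phi_r\to0$ almost everywhere on $\Sigma_*$. Hence $\int\phi_r\to0$, and Fatou's lemma gives the second assertion.
\end{proof}

\appendix
\section{Self-similar solutions with exchanged operators}\label{a:example}

We glue two confluent hypergeometric profiles at a common zero. This device was used by Kriventsov and Soria-Carro \cite[Section 8]{KSC26} for the equation $\partial_tc(u)=\Delta u$ with $n\ge3$. Related self-similar singularities appear in \cite{CS08,S20}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
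Let $a=\beta/2$. For $t<0$, we look for $u=(-t)^af(z)$ with $z=|x|^2/(-4t)$. Up to the common factor $(-t)^{a-1}$, we have $\partial_tu=zf'-af$, and the eigenvalues of $D^2u$ are $f'/2$, with multiplicity $n-1$, and $zf''+f'/2=\sqrt z\,(\sqrt z f')'$. We use the equation
\begin{equation}\label{eq:kummer}
zf''+(b-z)f'+af=0 .
\end{equation}

\textbf{Step 1:} \textit{The inner profile.} Let $b_0=n/2$ and $P(z)=\sum_{k\ge0}c_kz^k$, where $c_0=-1$ and $(k+1)(k+b_0)c_{k+1}=(k-a)c_k$. Then $P$ is entire, solves \eqref{eq:kummer} with $b=b_0$, and has $c_k>0$ for $k\ge1$. So $P$ has exactly one positive zero $z_0$. For $f=P$, the function $u$ is convex in $x$ and caloric. Since $\lambda=1$, it solves $\partial_tu=\M^-(D^2u)$.

\medskip
\textbf{Step 2:} \textit{The outer profile.} For $b\ge b_0$ and $z>0$, let
$$
f_b(z)=\frac1a+\int_0^\infty\big(1-e^{-z\xi}(1+\xi)^b\big)\,\xi^{-1-a}(1+\xi)^{a-1}\,d\xi .
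$$
Then
\begin{equation}\label{eq:fprime}
f_b'(z)=\int_0^\infty e^{-z\xi}\xi^{-a}(1+\xi)^{a+b-1}\,d\xi
=z^{a-1}\int_0^\infty e^{-\zeta}\zeta^{-a}\Big(1+\frac\zeta z\Big)^{a+b-1}d\zeta .
\end{equation}
An integration by parts shows that $f_b$ solves \eqref{eq:kummer}:
$$
zf_b''+(b-z)f_b'=\int_0^\infty\Big(1+\frac1\xi\Big)^a\frac{d}{d\xi}\Big(e^{-z\xi}(1+\xi)^b-1\Big)\,d\xi=-af_b .
$$
Since $a\le1/2$ and $a+b>1$, \eqref{eq:fprime} shows that $f_b'>0$ and that $\sqrt zf_b'$ is decreasing. For $f=f_b$, the radial eigenvalue of $D^2u$ is thus nonpositive and the others are positive. Therefore
$$
\partial_tu=\M^+(D^2u)\qquad\text{with}\qquad\Lambda=\frac{2b-1}{n-1}.
$$

\textbf{Step 3:} \textit{Matching the zeros.} The Wronskian $W=z^{b_0}e^{-z}(P'f_{b_0}-Pf_{b_0}')$ is constant. By \eqref{eq:fprime}, $z^{b_0}f_{b_0}'$ has a positive finite limit as $z\to0$, and hence $z^{b_0}f_{b_0}\to0$. As $P(0)=-1$, we get $W>0$. Evaluating at $z_0$ gives $f_{b_0}(z_0)>0$. On the other hand, $f_b(z_0)$ is continuous in $b$ and tends to $-\infty$ as $b\to\infty$, by monotone convergence. So $f_b(z_0)=0$ for some $b>b_0$, and the corresponding $\Lambda$ exceeds $1$. Define
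$$
f=P\ \text{ on }[0,z_0],\qquad f=\frac{P'(z_0)}{f_b'(z_0)}\,f_b\ \text{ on }[z_0,\infty).
$$

\textbf{Step 4:} \textit{Conclusion.} For $t<0$, the function $u$ is $C^1$ in $(x,t)$ and smooth up to each side of $\{z=z_0\}$. It has the sign of $z-z_0$ and solves the required equation in each phase. Suppose that $\psi$ touches $u$ from above at a point of $\{z=z_0\}$, and let $M$ be the Hessian of $u$ from the inner side. The form $D^2\psi-M$ is nonnegative on a half-space, hence everywhere. Thus $\partial_t\psi\le\partial_tu\le\M^+(M)\le\M^+(D^2\psi)$. Touching from below is symmetric, so $u\in S$ for $t<0$.

By \eqref{eq:fprime}, $z^{-a}f(z)$ has a positive finite limit as $z\to\infty$. Hence $u$ extends continuously to $t=0$, with $u(x,0)=c|x|^\beta$ and $c>0$. The viscosity inequalities extend to the final time, and we divide $u$ by $c$. If $\beta=1$, then $\sqrt zf'$, $f'$, and $zf''$ are bounded. So $|\nabla u|\le C$ and $|\partial_tu|\le C|t|^{-1/2}$, and $u$ is Lipschitz in the parabolic sense.
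\end{proof}

\end{document}
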